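\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ch}{\widehat{C}}
\newcommand{\gh}{\hat g}
\newcommand{\M}{\mathcal M_H^n[\mathbf k]}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator*{\res}{res}

\title{Variations of Hitchin's spectral covers and Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the residue formul\ae\ of Bertola and Korotkin for the variation of the period matrix of generalized $GL(n)$ spectral covers. The Riemann bilinear relation expresses the difference between the period matrices of two nearby covers as a contour integral, and Cauchy's theorem turns the integrand into an increment. The same step gives the variations of the normalized differentials, the canonical bidifferential and the prime form. The ramification need not be simple.
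\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Donagi--Markman cubic \cite{DM} of Hitchin's integrable system \cite{Hit} is the derivative of the period matrix along the space of spectral covers of a fixed curve. Residue formul\ae\ for it in terms of cameral covers were proved by Balduzzi \cite{Bal} and, for meromorphic Higgs fields, by Bruzzo and Dalakov \cite{BD}. Baraglia and Huang \cite{BH} obtained a formula on the spectral cover itself, for holomorphic Higgs fields and arbitrary ramification, by computing a Kodaira--Spencer class. Curves in foliated symplectic surfaces are treated in \cite{CNST}.

Bertola and Korotkin \cite[Theorem 4.1]{BK} allowed poles of any order and all deformations of the cover, including those which change the singular parts. They embed the space of covers in a stratum of meromorphic Abelian differentials, use the variational formul\ae\ of \cite{KK,KaK} on that stratum, and differentiate all of its period coordinates.

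The shortest earlier route to such formul\ae\ that we know is the method of Rauch \cite{Rau} in the form given by Krichever \cite{Kri}, written out for instance in \cite[Section 3]{CMMV}. One differentiates a normalized differential $v_\alpha$ in the moduli and finds the poles of the derivative from a Puiseux expansion at a moving simple branch point. A second expansion gives the velocity of that point. The two results are then inserted in the bilinear relation.

Here we keep only the bilinear relation. Two nearby covers are identified by the projection to the base away from the ramification points, and by the fibre coordinate $\lambda$ near them. The first identification enters the bilinear relation and the second enters Cauchy's theorem. Together they give the exact identity
\begin{equation}\label{exact}
\Omega_{\alpha\beta}^\e-\Omega_{\alpha\beta}
=-\sum_i\oint_{\p\Delta_i}\left(\int_{\lambda}^{\lambda^\e}v_\alpha\right)v_\beta^\e ,
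\end{equation}
where the $\Delta_i$ are small discs around the ramification points, and $\lambda,\lambda^\e$ are the fibre coordinates of the two covers over the same point of the base. Division by $\e$ gives the theorem. We never differentiate $v_\alpha$, expand at a branch point or follow its motion, so the order of ramification plays no role. No variational formula is taken from the literature.

The comparison of two covers by the bilinear relation goes back to Rauch \cite{Rau}. The infinitesimal relation between variations at fixed base coordinate and at fixed fibre coordinate is also well known; see \cite[Lemma 3.1]{Ber}. Our contribution is the subtraction in Lemma \ref{key}, which replaces the local analysis. It also proves Theorems 4.3--4.5 of \cite{BK}, the last with a corrected sign. We do not discuss the results of \cite{BK} on the tau function and on higher derivatives.

\section{Spaces of generalized spectral covers}

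Let $C$ be a compact Riemann surface of genus $g$ with distinct points $y_1,\dots,y_m$ of multiplicities $k_j\ge1$. The case $m=0$ is allowed. Put $k=\sum k_j$ and $L=K_C(\sum k_jy_j)$, and let $n\geq2$. A point $(Q_1,\dots,Q_n)$ of
\[
\M=\bigoplus_{\ell=1}^nH^0(C,L^\ell)
\]
defines a cover $\pi:\Ch\to C$ in the total space of $L$ by the equation
\begin{equation}\label{cover}
v^n+Q_1v^{n-1}+\dots+Q_n=0 .
\end{equation}
We work on the open set where $\Ch$ is smooth and connected (which forces $\deg L>0$) and $\pi$ is unramified over the $y_j$. The covers considered in \cite{BK} belong to this set; there the branch points and the zeros of $v$ are in addition simple.

Denote the ramification points by $x_i$ and the preimages of $y_j$ by $y_j^{(s)}$, $s=1,\dots,n$. If $\xi$ is a local coordinate on $C\setminus\{y_j\}$ and $v=\lambda\,d\xi$, then \eqref{cover} becomes an equation $P(\xi,\lambda)=0$, monic of degree $n$ in $\lambda$. At $x_i$ we have $P_\lambda=0$, so $P_\xi\ne0$ by smoothness. Thus \emph{near $x_i$ the function $\lambda$ is a local coordinate on $\Ch$ and on all nearby covers}.

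Cut $\Ch$ into a polygon along canonical cycles $a_\alpha,b_\alpha$, $\alpha=1,\dots,\gh$, which avoid the points $x_i$ and $y_j^{(s)}$. Let $v_\alpha$ be the holomorphic differentials with $\oint_{a_\beta}v_\alpha=\delta_{\alpha\beta}$, and let $\Omega_{\alpha\beta}=\oint_{b_\alpha}v_\beta$ be the period matrix, which is symmetric. Fix a coordinate $\chi_j$ centred at $y_j$, and define
\begin{equation}\label{coord}
A_\gamma=\oint_{a_\gamma}v,\qquad
C_j^{(s),\ell}=\res_{y_j^{(s)}}\chi_j^{\ell-1}v,\qquad
1\le\ell\le k_j,\quad (j,s,\ell)\ne(1,1,1).
\end{equation}
To each function $z$ in this list we attach a differential
\[
\phi_z=\begin{cases}
v_\gamma, & z=A_\gamma,\\
w_j^{(s),\ell}, & z=C_j^{(s),\ell},\ \ell\ge2,\\
u_j^{(s)}, & z=C_j^{(s),1}.
\end{cases}
\]
The only pole of $w_j^{(s),\ell}$ is at $y_j^{(s)}$, with singular part $\chi_j^{-\ell}d\chi_j$. The only poles of $u_j^{(s)}$ are simple ones at $y_j^{(s)}$ and $y_1^{(1)}$, with residues $1$ and $-1$. Both differentials have zero $a$-periods.

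Let $\Ch_\e$ be a holomorphic family of covers with $\Ch_0=\Ch$. If $x\in\Ch$ is not a ramification point and $\e$ is small, there is a unique point $x_\e\in\Ch_\e$ near $x$ with $\pi(x_\e)=\pi(x)$, and it is holomorphic in $(x,\e)$. The map $x\mapsto x_\e$ transports the cycles. Objects on $\Ch_\e$ carry a superscript $\e$, and we use the same symbol for their pull-backs by this map. For example, $\lambda^\e(x)=\lambda(x_\e)$ and $v^\e=\lambda^\e d\xi$. As in \cite{BK}, derivatives in the moduli are derivatives of these pull-backs.

The next fact is standard (cf.\ \cite[Proposition 2.1]{BK}); we include a proof.

\begin{proposition}\label{dv}
The functions \eqref{coord} are local coordinates on $\M$, and $\p v/\p z=\phi_z$ for each of them.
\end{proposition}

\begin{proof}
Let a dot denote the derivative along any tangent vector. From $P=0$ we get
\[
\dot v=-\dot P\,\frac{d\xi}{P_\lambda}=\dot P\,\frac{d\lambda}{P_\xi},
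\]
so $\dot v$ is holomorphic away from the $y_j^{(s)}$. At these points the Laurent series of $v$ can be differentiated termwise. Hence $\dot v-\sum_z\dot z\,\phi_z$ is holomorphic with zero $a$-periods, and therefore vanishes.

If all $\dot z$ are zero, then $\dot P=0$ on $\Ch$. Since $\dot P$ has degree less than $n$ in $\lambda$, the tangent vector is zero. So \eqref{coord} defines an immersion, and it remains to count dimensions. The Riemann--Hurwitz formula gives $\gh=n^2(g-1)+1+n(n-1)k/2$. The Riemann--Roch theorem then gives $\dim\M=\gh+nk-1$ for $k>0$ and $\dim\M=\gh$ for $k=0$. This is the number of functions \eqref{coord}.
\end{proof}

In particular, $v_\alpha=\p v/\p A_\alpha$ depends holomorphically on the moduli away from the ramification points, because $v$ does.

\section{Comparison of two spectral covers}

Fix a coordinate $z$ from \eqref{coord}, and let $\Ch_\e$ be obtained by replacing $z$ with $z+\e$. Choose a coordinate $\xi$ on $C$ near each $\pi(x_i)$. For small $r$ and all sufficiently small $\e$, the cover $\Ch_\e$ contains near $x_i$ a coordinate disc $U_i^\e=\{|\lambda-\lambda(x_i)|<2r\}$. We take the discs $U_i^0$ disjoint from each other and from the cuts. Let $\Delta_i\subset U_i^0$ be the concentric disc of radius $r$, with counterclockwise boundary, and put $\Sigma=\Ch\setminus\bigcup\Delta_i$. For small $\e$ the map $x\mapsto x_\e$ is defined on a neighbourhood of the compact set $\Sigma$ and sends $\p\Delta_i$ into $U_i^\e$.

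We use the Riemann bilinear relation in the following form. Let $\omega$ be a meromorphic differential on $\Ch$ without residues, and let $F$ be its primitive in the polygon. Let $\eta$ be a meromorphic differential on a neighbourhood of $\Sigma$. If neither has poles on the cuts or on $\p\Sigma$, then
\begin{equation}\label{bilinear}
\sum_{\gamma=1}^{\gh}\left(\oint_{a_\gamma}\omega\oint_{b_\gamma}\eta-\oint_{b_\gamma}\omega\oint_{a_\gamma}\eta\right)
=2\pi\ii\sum_{t\in\Sigma}\res_t F\eta+\sum_i\oint_{\p\Delta_i}F\eta .
\end{equation}
Indeed, both sides equal the integral of $F\eta$ over the boundary of the polygon: the left one by pairing its sides, the right one by the residue theorem.

\begin{lemma}\label{key}
Let $\omega=dF$ be holomorphic in $U_i^0$. Let $\eta^\e$ be holomorphic differentials in $U_i^\e$ whose pull-backs tend to $\eta=\eta^0$ uniformly on $\p\Delta_i$. Then
\begin{equation}\label{limit}
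\lim_{\e\to0}\frac1\e\oint_{\p\Delta_i}F\eta^\e
=-2\pi\ii\,\res_{x_i}\frac{\omega\,\eta\,\phi_z}{d\xi\,d\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Write $F=f(\lambda)$. The differential $f(\lambda)\eta^\e$ is holomorphic in the disc $U_i^\e$ of the deformed cover. By Cauchy's theorem its integral over the image of $\p\Delta_i$ vanishes, that is, $\oint_{\p\Delta_i}f(\lambda^\e)\eta^\e=0$. Subtracting this zero gives
\begin{equation}\label{subtract}
\oint_{\p\Delta_i}F\eta^\e=-\oint_{\p\Delta_i}\bigl(f(\lambda^\e)-f(\lambda)\bigr)\eta^\e .
\end{equation}
By Proposition \ref{dv}, uniformly on $\p\Delta_i$,
\[
\frac{f(\lambda^\e)-f(\lambda)}{\e}\longrightarrow f'(\lambda)\frac{\p\lambda}{\p z}=\frac{\omega}{d\lambda}\,\frac{\phi_z}{d\xi}.
\]
The limiting integrand has no pole in $\Delta_i$ other than $x_i$, which proves \eqref{limit}.
\end{proof}

\section{Variational formul\ae\ on spaces of generalized spectral covers}

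\begin{theorem}\label{main}
For every coordinate $z$ in \eqref{coord},
\begin{equation}\label{varO}
\frac{\p\Omega_{\alpha\beta}}{\p z}
=-2\pi\ii\sum_i\res_{x_i}\frac{v_\alpha v_\beta\,\phi_z}{d\xi\,d(v/d\xi)} .
\end{equation}
Each residue is independent of the choice of $\xi$. If the $x_i$ are simple zeros of $v$, then
\begin{equation}\label{varO2}
\frac{\p\Omega_{\alpha\beta}}{\p z}
=-2\pi\ii\sum_i\frac{\phi_z}{d\ln(v/d\xi)}(x_i)\,\res_{x_i}\frac{v_\alpha v_\beta}{v}.
\end{equation}
\end{theorem}

For $\phi_z=v_\gamma$, $w_j^{(s),\ell}$ and $u_j^{(s)}$, formula \eqref{varO2} gives the three formul\ae\ of \cite[Theorem 4.1]{BK}.

\begin{proof}
Take $\omega=v_\alpha$ and $\eta=v_\beta^\e$ in \eqref{bilinear}. Both are holomorphic on $\Sigma$ and normalized, so
\[
\Omega^\e_{\alpha\beta}-\Omega_{\alpha\beta}=\sum_i\oint_{\p\Delta_i}Fv_\beta^\e .
\]
By \eqref{subtract} this is the identity \eqref{exact}. Dividing by $\e$ and applying Lemma \ref{key} gives \eqref{varO}.

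The left side of \eqref{varO} does not involve $\xi$, and $\xi$ can be changed at one point $x_i$ at a time. Hence no residue depends on it. Finally, suppose that $v=\lambda\,d\xi$ has a simple zero at $x_i$. Since $d\xi$ vanishes there, $\lambda(x_i)\ne0$. So for any quadratic differential $q$ holomorphic at $x_i$,
\begin{equation}\label{factor}
\res_{x_i}\frac{q\,\phi_z}{d\xi\,d\lambda}
=\res_{x_i}\left(\frac{\phi_z}{d\ln\lambda}\cdot\frac qv\right)
=\frac{\phi_z}{d\ln\lambda}(x_i)\,\res_{x_i}\frac qv ,
\end{equation}
because $\phi_z/d\ln\lambda$ is holomorphic and $q/v$ has at most a simple pole. This gives \eqref{varO2}.
\end{proof}

\subsection{Variations of normalized differentials}

Let $B(x,y)$ be the canonical bidifferential of $\Ch$ \cite[Chapter II]{Fay}. It is symmetric, and its only singularity is on the diagonal, where $B=\bigl((\xi(x)-\xi(y))^{-2}+O(1)\bigr)d\xi(x)d\xi(y)$ in any local coordinate. Its $a$-periods vanish, and $\oint_{b_\gamma}B(x,\cdot)=2\pi\ii\,v_\gamma(x)$.

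From now on $x$ and $y$ are not ramification points, and differentials are evaluated at them in coordinates lifted from $C$. We take $r$ so small that $x$ and $y$ lie outside the closures of the $U_i^0$. By continuity we may assume that they are off the cuts. In the residues below, $\phi_z/(d\xi\,d\lambda)$ is taken at the point $t$.

\begin{theorem}\label{thv}
For every coordinate $z$ in \eqref{coord},
\begin{equation}\label{varv}
\frac{\p v_\alpha(x)}{\p z}=-\sum_i\res_{t=x_i}\frac{\phi_z}{d\xi\,d\lambda}\,v_\alpha(t)B(t,x).
\end{equation}
\end{theorem}

\begin{proof}
Take $\omega=B(x,\cdot)$ and $\eta=v_\alpha^\e$ in \eqref{bilinear}. The left side is $-2\pi\ii\,v_\alpha(x)$. The primitive $F$ has a single pole, at $x$, with singular part $-1/(\xi(t)-\xi(x))$, so $\res_xF\eta=-v_\alpha^\e(x)$. Hence
\[
2\pi\ii\,\bigl(v_\alpha^\e(x)-v_\alpha(x)\bigr)=\sum_i\oint_{\p\Delta_i}Fv_\alpha^\e ,
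\]
and Lemma \ref{key} applies.
\end{proof}

\subsection{Variations of the canonical bidifferential and the prime form}

The prime form $E(x,y)$ is antisymmetric and vanishes, to first order, only when $x$ and $y$ are the same point of $\Ch$. Near the diagonal it is asymptotic to $(\xi(y)-\xi(x))/\sqrt{d\xi(x)d\xi(y)}$, and $B=d_xd_y\ln E$ \cite[Chapter II]{Fay}. Both $E$ and $B$ are holomorphic in the moduli, as their expressions through $v_\alpha$, $\Omega$ and theta functions show.

\begin{theorem}\label{thB}
For every coordinate $z$ in \eqref{coord},
\begin{align}
\frac{\p B(x,y)}{\p z}&=-\sum_i\res_{t=x_i}\frac{\phi_z}{d\xi\,d\lambda}\,B(x,t)B(t,y),\label{varB}\\
\frac{\p\ln E(x,y)}{\p z}&=\frac12\sum_i\res_{t=x_i}\frac{\phi_z}{d\xi\,d\lambda}\left[d_t\ln\frac{E(x,t)}{E(y,t)}\right]^2.\label{varE}
\end{align}
\end{theorem}

\begin{proof}
For $x\ne y$ take $\omega=B(x,\cdot)$ and $\eta=B^\e(\cdot,y)$ in \eqref{bilinear}. The left side vanishes, since all $a$-periods do. The residues of $F\eta$ at $x$ and $y$ are $-B^\e(x,y)$ and $B(x,y)$. Hence
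\[
2\pi\ii\,\bigl(B^\e(x,y)-B(x,y)\bigr)=\sum_i\oint_{\p\Delta_i}F\,B^\e(\cdot,y),
\]
and Lemma \ref{key} gives \eqref{varB}. Both sides of \eqref{varB} extend holomorphically to $x=y$.

Now let $x,y$ range over the preimage of $\Sigma$ in the universal cover of $\Ch$. The ratio $E^\e/E$ is holomorphic, nowhere zero, symmetric and equal to $1$ on the diagonal. So $\Lambda=\p\ln E/\p z$ is holomorphic and symmetric, $\Lambda(x,x)=0$, and $d_xd_y\Lambda=\p B/\p z$. Integrate \eqref{varB} in both variables along a path from $x$ to $y$ which avoids the discs. The left side becomes
\[
\Lambda(y,y)-\Lambda(x,y)-\Lambda(y,x)+\Lambda(x,x)=-2\Lambda(x,y).
\]
On the right side each factor $B$ becomes $\int_x^yB(\cdot,t)=d_t\ln\bigl(E(y,t)/E(x,t)\bigr)$. This proves \eqref{varE}.
\end{proof}

When the $x_i$ are simple zeros of $v$, the identity \eqref{factor} puts \eqref{varv}, \eqref{varB} and \eqref{varE} in the form of Theorems 4.3, 4.4 and 4.5 of \cite{BK}. The only difference is that Theorem 4.5 in the arXiv text of \cite{BK} has the coefficient $-\frac12$ in place of $\frac12$. That sign is incompatible with Theorem 4.4 of the same paper, since $d_xd_y$ applied to the squared bracket in \eqref{varE} gives $-2B(x,t)B(t,y)$.

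\end{document}
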